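\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gann}{\mathcal{G}_{ann}}
\newcommand{\wid}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mod $2$ cohomology of $B_n^+$ by transfer]{The mod $2$ cohomology of the
alternating subgroups of the Coxeter groups of Type $B$, by transfer}
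\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guerra and Jana's almost-Hopf ring presentation of the
mod $2$ cohomology of the alternating subgroups of the Coxeter groups of Type $B$.
The generators are built as transfers from wreath products and studied with the
double coset formula. One of the original relations fails in an explicit family of
cases. We give a counterexample and prove the presentation with that relation
corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n=C_2\wr\Sigma_n$ be the Coxeter group of Type $B$, realized as the group of
signed permutation matrices of size $n$. Its alternating subgroup $B_n^+$ is the
kernel of the determinant. For any $G\le B_n$ we put $G^+=G\cap B_n^+$. All
cohomology has coefficients in $\F$.

The cohomology of the symmetric groups was described as a Hopf ring by
Giusti--Salvatore--Sinha \cite{GSS}, and that of the groups $B_n$ by Guerra \cite{G};
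see also \cite{GuSS}. Giusti--Sinha \cite{GS} introduced almost-Hopf rings to treat
the classical alternating groups. Guerra--Jana \cite[Theorem 6.8]{GJ} adapted their
method to present $\bigoplus_n H^*(B_n^+)$, and theirs is the only earlier argument
we know. It constructs the generators as Fox--Neuwirth cocycles and computes their
coproduct on cochains. It then classifies the maximal elementary abelian subgroups of
$B_n^+$, finds their invariant rings by Galois theory, and deduces a detection theorem
with the help of the one in \cite{GS}.

The goal of this paper is to obtain the presentation, Theorem \ref{thm:main} below,
without these steps. We write down one class $h\in H^3(B_4^+)$ and define every
generator by the formula
\[
\gamma_{k,l}^+=\tr_{B_4^+\wr\Sigma_m}^{B_{4m}^+}(\gamma_{k-2,l}\cdot P_mh),
\qquad m=l2^{k-2},
\]
where $P_m$ is the external power. One double coset computation gives the restriction
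of this class to every subgroup $(B_{n_1}\times\dots\times B_{n_r})^+$. The coproduct
and the products with the ground ring are read off from it, and the other cup product
relations follow by induction. The detection statement used in that induction comes
from dividing by the Euler class in $H^*(B_n)$. Apart from general properties of
transfers, our only input is the known cohomology of $\Sigma_n$ and $B_n$. No result
of \cite{GJ} and no computation for the alternating groups is used.

The statement in \cite{GJ} needs one correction. Its relation (7) sets
$\gamma_{2,l}^+\cdot(b_1\odot\dots\odot b_r)^0$ equal to zero whenever the component
of some $b_i$ is not divisible by $4$. This is incompatible with its relation (6), for
any choice of generators (Remark \ref{rem:counter}). A different formula is needed when
exactly two components are $2$ mod $4$ and the rest are divisible by $4$, and we supply
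it. Up to evident misprints, all other relations are those of \cite{GJ}, and we prove
that they are complete. The detection theorem \cite[Theorem 5.1]{GJ} also needs a
hypothesis: it holds exactly when $n\not\equiv2\pmod 4$.

Several ideas are borrowed. The almost-Hopf ring framework, the use of the Gysin
sequence, the charged basis and the form of the relations come from \cite{GS,GJ}. Our
proof of relation (8) follows the double coset approach of \cite{GS}. Transfers of
external powers are the divided powers of \cite{GuSS}. Lemma \ref{lem:leading} is a form
of the triangularity of restriction maps that appears in \cite{GSS,G,GJ}.

The paper is organized as follows.
\begin{itemize}
\item Section 2 recalls what we need about transfers and about $H^*(B_n)$.
\item Section 3 defines the almost-Hopf ring and finds an additive basis.
\item Section 4 constructs the generators and computes their restrictions.
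\item Section 5 proves the detection theorem.
\item Section 6 derives the remaining relations and proves the presentation.
\end{itemize}

\section{Review of the mod $2$ cohomology of $B_n$}

\subsection{Transfers and external powers}

We use the standard properties of the transfer \cite{AM,E}: transitivity, the
projection formula, compatibility with pullbacks of coverings (the double coset
formula), and the fact that $\tr\circ\res$ is multiplication by the index. Transfers
commute with Steenrod squares, hence with squaring. Transfers to an elementary abelian
$2$-group $E$ from proper subgroups vanish, so for $E,K\le G$ we have
\begin{equation}\label{eq:fixed}
(\tr_K^Gx)|_E=\sum_{gK\in(G/K)^E}({}^gx)|_E .
\end{equation}

If $x\in H^d(G)$ is represented by a cocycle $\varphi$, its external power
$P_mx\in H^{md}(G\wr\Sigma_m)$ is represented by $\varphi^{\otimes m}$, tensored with
the augmentation of a resolution for $\Sigma_m$ \cite{E}. It is natural in $G$ and
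restricts to $P_ix\otimes P_{m-i}x$ on $(G\wr\Sigma_i)\times(G\wr\Sigma_{m-i})$. It takes
the Euler class of a real representation $U$ to that of $U^{\oplus m}$. For
$x\in H^d(K)$ with $K\le G$, summing $\varphi^{\otimes m}$ over $(G/K)^m$ gives
\begin{equation}\label{eq:Ptr}
\tr_{K\wr\Sigma_m}^{G\wr\Sigma_m}P_mx=P_m\tr_K^Gx .
\end{equation}

\subsection{The Hopf ring $A_B$}

Let $A_B=\bigoplus_{n\ge0}H^*(B_n)$. The index $n$ is called the component, and $1_n$
is the unit of $H^*(B_n)$. Restriction and transfer along $B_p\times B_q\le B_{p+q}$
define a coproduct $\Delta=\sum\Delta_{p,q}$ and a product $\odot$. Cup products between
different components are zero. These operations make $A_B$ a Hopf ring: $(\cdot,\Delta)$
and $(\odot,\Delta)$ are bicommutative bialgebra structures, and
\[
x\cdot(y\odot z)=\sum(x_{(1)}\cdot y)\odot(x_{(2)}\cdot z).
\]
The same holds for $\bigoplus_nH^*(\Sigma_n)$, which embeds in $A_B$ by inflation.

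There are classes $\gamma_{k,l}\in H^{l(2^k-1)}(\Sigma_{l2^k})$, with $\gamma_{0,l}=1_l$
and $\gamma_{k,0}=1_0$, and classes $w^{[n]}\in H^n(B_n)$. A \emph{block} of component
$n>0$ is a cup monomial
\[
b=(w^{[n]})^{a_0}\prod_{k\ge1}\gamma_{k,n/2^k}^{a_k}.
\]
Its \emph{type} is $(a_0,a_1,\dots)$. Its \emph{level} is the largest $k$ with $a_k>0$,
or $0$ if $b=1_n$. We write $b\wid p$ for the block of the same type in component $p$,
with $b\wid0=1_0$ and $b\wid p=0$ if there is no such block. A \emph{Hopf monomial} is
a transfer product of blocks of distinct types; the empty one is $1_0$.

Let $V_k=\F^k$ act on itself by translation. Numbering its elements lexicographically
gives $V_k\le\Sigma_{2^k}$, and we put $A_{(2^k)}=\{\pm I\}\times V_k\le B_{2^k}$. Then
$H^*(A_{(2^k)})=\F[y_0,\dots,y_k]$, where $y_0$ is dual to $-I$ and $y_1,\dots,y_k$ is a
basis of $V_k^\vee$. Define the Dickson invariants $d_i$ and the class $f$ by
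\[
F(T)=\prod_{v\in V_k^\vee}(T+v)=T^{2^k}+\sum_{i=1}^kd_iT^{2^{k-i}},\qquad f=F(y_0).
\]
In particular $d_k$ is the product of the nonzero elements of $V_k^\vee$.

\begin{theorem}[{\cite{GSS}; \cite[Theorem 5.9, Propositions 6.5 and 6.6]{G}}]
\label{thm:input}
\leavevmode
\begin{enumerate}
\item The Hopf monomials form a basis of $A_B$.
\item A block $b$ of level $k$ satisfies $\Delta_{p,q}b\wid{p+q}=b\wid p\otimes b\wid q$
and $b\wid{l2^k}\odot b\wid{m2^k}=\binom{l+m}{l}b\wid{(l+m)2^k}$.
\item On $A_{(2^k)}$, the class $w^{[2^k]}$ restricts to $f$, and $\gamma_{i,2^{k-i}}$
restricts to $d_i$ for $1\le i\le k$.
\end{enumerate}
\end{theorem}

\subsection{Leading shapes}

All partitions below have powers of $2$ as parts. For $\pi=(2^{k_1},\dots,2^{k_r})$ let
$A_\pi=\prod_jA_{(2^{k_j})}$, and let $D_\pi\subseteq H^*(A_\pi)$ be the tensor product of
the rings $\F[f,d_1,\dots,d_{k_j}]$. Let $S_\pi\subseteq D_\pi$ be the invariants under
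permutations of equal parts. Let $c_\pi=\bigotimes_jd_{k_j}\in S_\pi$, where a part $1$
contributes the factor $1$.

Each $y_i$ is a root of $F(T)$ or of $F(T)+f$. So $H^*(A_\pi)$ is integral over $D_\pi$,
which is therefore polynomial on the given generators, hence integrally closed.
Consequently, \emph{if a quotient of two elements of $S_\pi$ lies in $H^*(A_\pi)$, then it
lies in $S_\pi$}.

The \emph{shape} of a Hopf monomial is the partition to which each block of level $k$
and component $l2^k$ contributes $l$ parts $2^k$. Order the partitions of $n$ linearly, so
that those with more parts come first. The \emph{leading shape} of a nonzero
$u\in H^*(B_n)$ is the first shape in its expansion in Hopf monomials.

\begin{lemma}\label{lem:leading}
If $u$ has leading shape $\pi$, then $u|_{A_\mu}=0$ for $\mu<\pi$, and $u|_{A_\pi}$ is a
nonzero element of $c_\pi S_\pi$. Every nonzero element of $c_\pi S_\pi$ arises in this way.
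\end{lemma}

\begin{proof}
Let $x=b_1\odot\dots\odot b_r$ have shape $\pi$, with $b_i$ of level $k_i$. By
\eqref{eq:fixed}, $x|_{A_\mu}$ is a sum over the ways of distributing the parts of $\mu$
among the blocks so as to fill their components. A part $2^k$ given to $b_i$ contributes
the tensor factor $b_i\wid{2^k}|_{A_{(2^k)}}$, which is zero if $k<k_i$. Hence
$x|_{A_\mu}=0$ unless $\mu=\pi$ or $\mu$ has fewer parts than $\pi$.

If $\mu=\pi$, each part given to $b_i$ must equal $2^{k_i}$. It contributes
$f^{a_0}d_1^{a_1}\cdots d_{k_i}^{a_{k_i}}$, where $(a_0,a_1,\dots)$ is the type of $b_i$. Thus
$x|_{A_\pi}$ is the orbit sum, under permutations of equal parts, of a monomial of $D_\pi$
divisible by $c_\pi$. Each such orbit comes from exactly one $x$ of shape $\pi$, and these
orbit sums form a basis of $c_\pi S_\pi$.
\end{proof}

In particular the subgroups $A_\pi$ detect $H^*(B_n)$. So $\gamma_{k,1}$ is the Euler class
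of the reduced permutation representation of $\Sigma_{2^k}$, since both classes give $d_k$
on $A_{(2^k)}$ and zero on the other $A_\pi$. On $\Sigma_{2^i}\wr\Sigma_{2^j}$, the reduced
representation of $\Sigma_{2^{i+j}}$ is the sum of that of $\Sigma_{2^j}$ and $2^j$ copies of
that of $\Sigma_{2^i}$. As $B_{2^i}\wr\Sigma_{2^j}$ has odd index in $B_{2^{i+j}}$, we obtain
\begin{equation}\label{eq:euler}
\gamma_{i+j,1}=\tr_{B_{2^i}\wr\Sigma_{2^j}}^{B_{2^{i+j}}}
(\gamma_{j,1}\cdot P_{2^j}\gamma_{i,1}).
\end{equation}

\section{The algebraic structure and the additive description}

\subsection{The almost-Hopf ring $\tA$}

Let $B_n$ act on $O=\{\pm1\}$ through the determinant. We write $\Omega_{hG}=EG\times_G\Omega$
for a $G$-set $\Omega$, and put
\[
X_n=O_{hB_n},\qquad X_{p,q}=O_{h(B_p\times B_q)},\qquad \tA=\bigoplus_{n\ge0}H^*(X_n).
\]
For $n>0$ the space $X_n$ classifies $B_n^+$. The space $X_0$ has two points, whose
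characteristic functions we call $1^+$ and $1^-$. Multiplication $O\times O\to O$ gives a
double covering $\chi$, the first of the two coverings
\[
X_p\times X_q\xrightarrow{\ \chi\ }X_{p,q}\longrightarrow X_{p+q}.
\]
Pullback and transfer along the composite define $\Delta_{p,q}$ and $\odot$. For $p,q>0$
they are the restriction and transfer for $B_p^+\times B_q^+\le B_{p+q}^+$. If $\iota$ denotes
the involution induced by $-1\colon O\to O$, then
\[
1^+\odot x=x,\qquad 1^-\odot x=\iota x,\qquad
\Delta_{0,n}x=1^+\otimes x+1^-\otimes\iota x .
\]
So $\tA$ is the extended object of \cite[Definition 3.12]{GJ}, where the $\iota$ in the last
formula is omitted by a misprint.

An \emph{almost-Hopf ring} \cite{GS} satisfies the Hopf ring axioms recalled above, except
that $(\odot,\Delta)$ need not be a bialgebra. They hold in $\tA$. Distributivity is the
projection formula, and (co)associativity is functoriality. For (co)commutativity, the matrix
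exchanging $\mathbb R^p$ and $\mathbb R^q$, multiplied by the central element $-I_p$ of $B_p$
if $pq$ is odd, has determinant $1$.

The double coverings $X_n\to BB_n$ give a restriction $A_B\to\tA$, written $u\mapsto u^0$,
and a transfer $\tr\colon\tA\to A_B$. Restriction preserves $\cdot$ and $\Delta$, transfer
preserves $\odot$, and $(\tr x)^0=x+\iota x$. Since $\chi$ is a pullback of $X_p\to BB_p$,
its transfer $\chi_!$ satisfies
\begin{equation}\label{eq:chi}
\chi_!(x\otimes v^0)=(\tr x\otimes v)|_{X_{p,q}},
\end{equation}
and symmetrically. Transferring to $X_{p+q}$ gives
\begin{equation}\label{eq:mixed}
x\odot v^0=(\tr x\odot v)^0,\qquad\text{and hence}\qquad u^0\odot v^0=0 .
\end{equation}

\subsection{The charged basis}

The Euler class $e_n\in H^1(B_n)$ of $X_n\to BB_n$ is the determinant character. Its
restriction $e_\pi\in S_\pi$ to $A_\pi$ is the sum of the variables $y_0$ of the parts $1$ and
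the variables $y_1$ of the parts $2$. Comparing restrictions, we find
\[
e_n=\gamma_{1,1}\odot1_{n-2}+w^{[1]}\odot1_{n-1},
\]
where terms with a negative index are omitted. We write $e$ for multiplication by $e_n$ on
each component. Since $\Delta_{p,q}e_{p+q}=e_p\otimes1_q+1_p\otimes e_q$, it is a derivation
of $\odot$.

Let $\Q\subseteq A_B$ be the sub-Hopf ring spanned by the Hopf monomials whose blocks have
level at most $1$. It is identified with the quotient $\Q_1$ of \cite{GJ}, obtained by
killing the $\gamma_{k,l}$ with $k\ge2$, $l\ge1$. Let $\Gann$ be the set of Hopf monomials
whose blocks have level at least $2$, including $1_0$. Its span $J$ is a subcoalgebra, and
$\odot\colon\Q\otimes J\to A_B$ is an isomorphism. Fix a set $\mathcal C\subseteq\Q$ of
bihomogeneous elements that projects to a basis of the positive components of $\Q/e\Q$.

\begin{proposition}\label{prop:basis}
The image of $\tr$ is $J$. For $x\in\Gann$ choose any $x^+$ of the same bidegree with
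$\tr x^+=x$, taking $(1_0)^+=1^+$. Then the sets
\[
\M_+=\{x^+\},\qquad\M_-=\{\iota x^+\},\qquad
\M_0=\{u^0\odot x^+: u\in\mathcal C\},
\]
with $x$ ranging over $\Gann$, together form a basis $\M$ of $\tA$.
\end{proposition}

\begin{proof}
The coproduct of a block of level at least $2$ has no factor in component $1$ or $2$, so
$e$ kills it by distributivity. Thus $eJ=0$ and $e(u\odot x)=(eu)\odot x$ for $x\in J$. If
$0\ne u\in\Q$ has positive component, its leading shape $\pi$ has only parts $1$ and $2$.
Then $e_\pi\ne0$, and $eu\ne0$ because $H^*(A_\pi)$ is a domain. Hence $\ker e=J$ and
$A_B/eA_B\cong(\Q/e\Q)\otimes J$. The Gysin sequence becomes
\[
0\to(\Q/e\Q)\otimes J\to\tA\xrightarrow{\ \tr\ }J\to0 .
\]
By \eqref{eq:mixed}, the first map sends $u\otimes x$ to $u^0\odot x^+$. For $u=1_0$ this
is $x^++\iota x^+$.
\end{proof}

\section{The group-theoretic picture: generators as transfers}

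For a composition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$, let
$B_\lambda=\prod_iB_{\lambda_i}$. It is the stabilizer in $B_n$ of a colouring of
$\{1,\dots,n\}$ with $\lambda_i$ points of colour $i$.

\subsection{A class in $H^3(B_4^+)$}

Let $W=B_2\wr\Sigma_2\le B_4$. The group $W^+$ consists of the elements $(g_1,g_2;\sigma)$
with $\det g_1=\det g_2$, and this common value is a character $s\in H^1(W^+)$. Let
$t\in H^1(W)$ be the character given by $\sigma$, and let $\nu=P_2\gamma_{1,1}\in H^2(W)$.
If $v_1,\dots,v_4$ is the basis of the permutation representation of $\Sigma_4$, then $\nu$ is
the Euler class of the plane spanned by $v_1-v_2$ and $v_3-v_4$. We define
\[
h=\tr_{W^+}^{B_4^+}(s\nu).
\]

\begin{lemma}\label{lem:h}
\leavevmode
\begin{enumerate}
\item $\tr h=\gamma_{2,1}$.
\item Let $\lambda$ be a composition of $4$ with at least two nonzero parts. If these are
$2,2$, then $h|_{B_\lambda^+}$ is the restriction of $\gamma_{1,1}^2\otimes\gamma_{1,1}$.
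Otherwise it is zero.
\item The classes $h\cdot\iota h$ and $\gamma_{2,1}^2+\gamma_{1,2}^3$ agree on $A_{(4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by a reflection $r$ in the first factor $B_2$ takes $s$ to $s+t$. So the
character $\tr_{W^+}^Ws$ agrees with $t$ on $W^+$. On $r$ it takes the value
$s(r^2)=0=t(r)$, so it equals $t$. Hence $\tr h=\tr_W^{B_4}(t\nu)=\gamma_{2,1}$ by
\eqref{eq:euler}.

(2) The set $B_4^+/W^+$ consists of the three ways of splitting $\{1,2,3,4\}$ into two pairs.
Suppose that a colour class contains exactly one point of some pair. Its indicator vector
projects to a nonzero vector in the plane associated with the pairing. This vector is fixed
by the common stabilizer of the colouring and the pairing, so the Euler class vanishes there.
Thus only a pairing with monochromatic pairs contributes to the double coset formula. It
exists only for the parts $2,2$, and is then unique. Its contribution is the restriction of
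$e_2\gamma_{1,1}\otimes\gamma_{1,1}=\gamma_{1,1}^2\otimes\gamma_{1,1}$.

(3) We have $A_{(4)}\le W^+$. The plane splits under $A_{(4)}$ into the characters $s$ and
$s+t$, which we take as $y_1$ and $y_2$. The powers of a $3$-cycle represent $B_4^+/W^+$ and
permute $y_1$, $y_2$ and $y_3=y_1+y_2$ cyclically. Therefore
\[
h|_{A_{(4)}}=y_1^2y_2+y_2^2y_3+y_3^2y_1=y_1^3+y_1^2y_2+y_2^3,
\]
the classical invariant of \cite[Theorem III.1.3]{AM}. Here $d_1=y_1^2+y_1y_2+y_2^2$ and
$d_2=y_1^2y_2+y_1y_2^2$. By (1), $\iota h$ restricts to $h+d_2$. Both $h(h+d_2)$ and
$d_2^2+d_1^3$ expand to $\sum_{i=0}^6y_1^iy_2^{6-i}$.
\end{proof}

\subsection{The generators and their restrictions}

Let $K_m=B_4^+\wr\Sigma_m$, which is a subgroup of $B_{4m}^+$.

\begin{definition}
For $k\ge2$, $l\ge1$ and $m=l2^{k-2}$, let
\[
\gamma_{k,l}^+=\tr_{K_m}^{B_{4m}^+}(\gamma_{k-2,l}\cdot P_mh)
\in H^{l(2^k-1)}(B_{l2^k}^+),
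\]
where $\gamma_{k-2,l}$ is inflated from $\Sigma_m$. Let $\gamma_{k,0}^+=1^+$ and
$\gamma_{k,l}^-=\iota\gamma_{k,l}^+$.
\end{definition}

Let $\mu=(n_1,\dots,n_r)$ be a composition of $n=l2^k$ with positive parts, and put
$l_i=\lfloor n_i/2^k\rfloor$. We call $(k,\mu)$ \emph{regular} if $2^k$ divides every $n_i$.
We call it \emph{exceptional} if $k=2$, exactly two of the $n_i$ are $2$ mod $4$, and the
others are divisible by $4$. In that case we number the parts so that the two are $n_1$ and
$n_2$. We write $g_{k,l}=\tr\gamma_{k,l}^+$ until we have identified this class with
$\gamma_{k,l}$.

\begin{proposition}\label{prop:young}
The restriction of $\gamma_{k,l}^+$ to $B_\mu^+$ is
\begin{enumerate}
\item the transfer of $\bigotimes_i\gamma_{k,l_i}^+$ from $\prod_iB_{n_i}^+$, in the regular
case;
\item the restriction from $B_\mu$ of
$(\gamma_{1,1}^2\odot g_{2,l_1})\otimes(\gamma_{1,1}\odot g_{2,l_2})\otimes
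\bigotimes_{i\ge3}g_{2,l_i}$, in the exceptional case;
\item zero in all other cases.
\end{enumerate}
\end{proposition}

\begin{proof}
The cosets of $B_\mu^+$ in $B_n^+$ are the colourings of $\{1,\dots,n\}$ with $n_i$ points of
colour $i$. Cut $\{1,\dots,n\}$ into $m$ consecutive quadruples. The \emph{pattern} of a
quadruple is the composition $\lambda$ of $4$ counting its points of each colour. It is
\emph{mixed} if more than one colour occurs. As $B_4^+\to\Sigma_4$ is onto, a $K_m$-orbit of
colourings is determined by the number $m_\lambda$ of quadruples of each pattern. A suitable
representative has stabilizer $L=\prod_\lambda B_\lambda^+\wr\Sigma_{m_\lambda}$. After $L$ is
conjugated into $B_\mu^+$, the term of this orbit in the double coset formula is the transfer of
\[
\zeta=\gamma_{k-2,l}|_{\prod\Sigma_{m_\lambda}}\cdot
\bigotimes_\lambda P_{m_\lambda}(h|_{B_\lambda^+}).
\]

An orbit without mixed quadruples exists only if $4$ divides every $n_i$. It is then unique,
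with $L=\prod_iK_{n_i/4}$. By the coproduct formula for $\gamma_{k-2,l}$, its term is the class
in (1) in the regular case and zero otherwise.

Now suppose that there are $j\ge1$ mixed quadruples. Enlarge $L$ to $\tilde L\le B_\mu$ by
replacing $B_\lambda^+$ with $B_\lambda$ for every mixed $\lambda$. By Lemma \ref{lem:h}(2),
$\zeta$ extends to a class $\tilde\zeta$ on $\tilde L$. We have $[\tilde L:\tilde L^+]=2$ and
$[\tilde L^+:L]=2^{j-1}$, so the term equals
\[
2^{j-1}\bigl(\tr_{\tilde L}^{B_\mu}\tilde\zeta\bigr)\big|_{B_\mu^+}.
\]
It vanishes if $j\ge2$. If $j=1$, one of the factors $\Sigma_{m_\lambda}$ is $\Sigma_1$, so
$\zeta=0$ unless $k=2$. Also $\zeta=0$ unless the mixed pattern has nonzero parts $2,2$. This
leaves a single orbit, which exists only in the exceptional case. For it,
\[
\tilde L=(B_2\times K_{l_1})\times(B_2\times K_{l_2})\times\prod_{i\ge3}K_{l_i},
\]
and $\tilde\zeta$ is the tensor product of $\gamma_{1,1}^2$, $\gamma_{1,1}$ and the
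$P_{l_i}h$. Its transfer is the class in (2).
\end{proof}

\begin{corollary}\label{cor:gens}
For $k\ge2$ we have $\tr\gamma_{k,l}^+=\gamma_{k,l}$, and
\[
\gamma_{k,l}^+\odot\gamma_{k,l'}^+=\binom{l+l'}{l}\gamma_{k,l+l'}^+,\qquad
\Delta\gamma_{k,l}^+=\sum_{i+j=l}
(\gamma_{k,i}^+\otimes\gamma_{k,j}^++\gamma_{k,i}^-\otimes\gamma_{k,j}^-).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Ptr}, Lemma \ref{lem:h}(1) and \eqref{eq:euler}, we have $g_{k,1}=\gamma_{k,1}$.
Let $l\ge2$ and $n=l2^k$. For $p,q>0$, the class $\Delta_{p,q}g_{k,l}$ is the transfer to
$B_p\times B_q$ of the class in Proposition \ref{prop:young}. In the exceptional case this
transfer is zero, since the class is a restriction. By induction on $l$, it follows that
$g_{k,l}-\gamma_{k,l}$ vanishes on all these subgroups. If it were nonzero, its leading shape
would be $(n)$. This is impossible, because its degree $n-l$ is less than the degree $n-1$ of
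$c_{(n)}$.

Let $m=l2^{k-2}$ and $m'=l'2^{k-2}$. Factoring the transfer from $K_m\times K_{m'}$ through
$K_{m+m'}$ shows that $\gamma_{k,l}^+\odot\gamma_{k,l'}^+$ is the transfer of
$(\gamma_{k-2,l}\odot\gamma_{k-2,l'})\cdot P_{m+m'}h$. Theorem \ref{thm:input}(2) gives the
first formula.

For the coproduct, apply $\chi^*$ to Proposition \ref{prop:young} with $r=2$. The regular terms
give the stated sum, since $\chi^*\chi_!=1+\iota\otimes\iota$. The exceptional terms vanish,
since $\gamma_{1,1}^2\odot\gamma_{2,i}=e(\gamma_{1,1}\odot\gamma_{2,i})$. The terms with a
factor in component $0$ are given by the definition of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $n=l2^k\ge8$ is a power of $2$, then $\gamma_{k,l}^-$ vanishes on $A_{(n)}$.
\end{lemma}

\begin{proof}
Write $n=2^j=4m$ and $V=V_j$. The class $\gamma_{k,l}^-$ is a transfer from the conjugate of
$K_m$ by a reflection. By \eqref{eq:fixed}, it suffices to show that $\det g=1$ whenever
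$g\in B_n$ and $V\le gK_mg^{-1}$.

For a subgroup $U\le V$ of order $4$, orient $\mathbb R[U]$. Translation by $U$ preserves this
orientation, so the $m$ translates of $\mathbb R[U]$ in $\mathbb R[V]=\mathbb R^n$ are oriented.
Their direct sum defines an orientation $o_U$ of $\mathbb R^n$. It depends only on $U$, because
$4$ and $m$ are even. The group $\GL(V)$ permutes the subgroups $U$ transitively, and
$\phi(o_U)=o_{\phi(U)}$. As $j\ge3$, this group is perfect, so it preserves the orientation of
$\mathbb R[V]$. Thus $o_U$ is independent of $U$.

If $V\le gK_mg^{-1}$, then $V$ permutes the images under $g$ of the $m$ standard oriented copies
of $\mathbb R^4$, respecting orientations. Since $V$ acts regularly on the basis, these images
are the translates of some $\mathbb R[U]$. Hence $g$ takes the standard orientation to $o_U$,
and $\det g$ is the same for all such $g$. One of them is the identity, as
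$V=V_2\times V_{j-2}\le K_m$.
\end{proof}

\section{The algebraic picture: detection by division by the Euler class}

\begin{theorem}\label{thm:detection}
Let $n>0$ and $n\not\equiv2\pmod4$. If $z\in H^*(B_n^+)$ and $\iota z$ both vanish on every
$A_\pi^+$, then $z=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:fixed}, $(\tr z)|_{A_\pi}$ is $(z+\iota z)|_{A_\pi}$ if $A_\pi\le B_n^+$, and zero
otherwise. So $\tr z=0$ by Lemma \ref{lem:leading}, and $z=u^0$ for some $u$.

Suppose that $z\ne0$, and choose $u$ with leading shape $\pi$ as late as possible. Then
$u|_{A_\pi}=c_\pi a$ with $0\ne a\in S_\pi$. This polynomial vanishes on $A_\pi^+$, so the linear
form $e_\pi$ is nonzero and divides it. Each linear factor of $c_\pi$ involves the variables of
a single part of size at least $2$. Thus $e_\pi$ divides $c_\pi$ only if $\pi$ has exactly one
part $2$ and no part $1$, which would force $n\equiv2\pmod4$. Hence $a=e_\pi a'$, and
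$a'\in S_\pi$.

Choose $v$ with leading shape $\pi$ and $v|_{A_\pi}=c_\pi a'$. Then $(u-ev)^0=z$, and $u-ev$
vanishes on $A_\mu$ for all $\mu\le\pi$. This contradicts the choice of $u$.
\end{proof}

\begin{corollary}\label{cor:detection}
Let $n$ be a positive multiple of $4$. Suppose that $z\in H^*(B_n^+)$ vanishes on $X_{p,q}$
whenever $p+q=n$ and $p,q>0$. If $n$ is a power of $2$, suppose also that $z$ and $\iota z$
vanish on $A_{(n)}$. Then $z=0$.
\end{corollary}

\begin{proof}
Restriction to $X_{p,q}$ commutes with $\iota$, and every $A_\pi$ with $\pi\ne(n)$ lies in some
$B_p\times B_q$.
\end{proof}

\begin{remark}
For $n=4l+2$, the class $\gamma_{1,1}^0\odot\gamma_{2,l}^+$ is nonzero by Proposition
\ref{prop:basis}. Its square is zero, since $\gamma_{1,1}^2=e\gamma_{1,1}$. So elementary
abelian subgroups do not detect $H^*(B_n^+)$. The first example is $B_2^+\cong C_4$.
\end{remark}

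\section{The almost-Hopf ring presentation of $\tA$}

\subsection{The remaining relations}

\begin{proposition}\label{prop:cup}
We have $\gamma_{k,l}^+\cdot\gamma_{k',l'}^-=0$ unless $k=k'=2$. For $m\ge1$,
\[
\gamma_{2,m}^+\cdot\gamma_{2,m}^-=\theta_m^0,\qquad\text{where}\quad
\theta_m=m\gamma_{2,m}^2+\gamma_{2,m-1}^2\odot\gamma_{1,2}^3 .
\]
\end{proposition}

\begin{proof}
The first identity is clear for different components and in component $0$. Otherwise we use
induction on the common component $n$, and verify the hypotheses of Corollary
\ref{cor:detection} for the difference of the two sides.

Let $n$ be a power of $2$. For $n=4$ we use Lemma \ref{lem:h}(3), noting that the second
identity is $\iota$-invariant. For $n\ge8$, both products and their images under $\iota$ vanish
on $A_{(n)}$ by Lemma \ref{lem:sign}. So does $\theta_m$, by \eqref{eq:fixed}, because $m$ is
even and $\theta_m$ is a transfer from $B_{n-4}\times B_4$.

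Next we restrict to $X_{p,q}$ using Proposition \ref{prop:young}. The projection formula gives
\begin{equation}\label{eq:prod}
\chi_!(a\otimes b)\cdot\iota\chi_!(a'\otimes b')
=\chi_!\bigl(aa'\otimes(b\cdot\iota b')+(a\cdot\iota a')\otimes bb'\bigr).
\end{equation}
If $\max(k,k')\ge3$, either one of $\gamma_{k,l}^+$ and $\gamma_{k',l'}^-$ restricts to zero, or
both are in the regular case. Then \eqref{eq:prod} vanishes by induction. This proves the first
identity. For the second there are three cases.

If $p$ is odd, both sides restrict to zero.

If $(p,q)=(4i,4j)$, then \eqref{eq:prod}, induction and \eqref{eq:chi} show that the left side
restricts to
\[
\chi_!\bigl((\gamma_{2,i}^+)^2\otimes\theta_j^0+\theta_i^0\otimes(\gamma_{2,j}^+)^2\bigr)
=(\gamma_{2,i}^2\otimes\theta_j+\theta_i\otimes\gamma_{2,j}^2)|_{X_{p,q}} .
\]
The class in the last parentheses is $\Delta_{p,q}\theta_m$.

If $(p,q)=(4i+2,4j+2)$, put
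$\eta_{a,b}=(\gamma_{1,1}^a\odot\gamma_{2,i}^2)\otimes(\gamma_{1,1}^b\odot\gamma_{2,j}^2)$. The
two sides restrict to the images of $\eta_{4,2}$ and $\eta_{3,3}$. These agree, because
$\eta_{4,2}+\eta_{3,3}=(e_p\otimes1+1\otimes e_q)\eta_{3,2}$.
\end{proof}

Choose any basis $\M$ as in Proposition \ref{prop:basis}. Let $\rho_+$ be the projection of
$\tA\otimes\tA$ that keeps the basis tensors in $(\M_+\otimes\M)\cup(\M_0\otimes\M_+)$ and kills
the others. Let $\tau$ exchange the two middle factors of $\tA^{\otimes4}$.

\begin{proposition}\label{prop:bialg}
For all $x,y\in\tA$,
\[
\Delta(x\odot y)=(\odot\otimes\odot)(\rho_+\otimes\id)\tau(\Delta x\otimes\Delta y).
\]
\end{proposition}

\begin{proof}
Put $\omega=\odot\circ\rho_+$. The involution $\iota\otimes\iota$ permutes the basis tensors and
does not change their transfer product. Its fixed tensors lie in $\M_0\otimes\M_0$ and are killed
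by $\odot$. Of every other orbit, $\rho_+$ keeps exactly one member. Thus
\begin{equation}\label{eq:half}
\omega\circ(1+\iota\otimes\iota)=\odot .
\end{equation}

Let $x$ and $y$ have components $n$ and $n'$. The double cosets that occur in $\Delta(x\odot y)$
are indexed by the decompositions $n=p+q$, $n'=p'+q'$, with intersection
$G=B_p\times B_q\times B_{p'}\times B_{q'}$. As a representative take the matrix exchanging the
two middle coordinate subspaces, multiplied by $-I_q$ if $qp'$ is odd. It has determinant $1$.
The corresponding piece of the pullback of coverings is then $Z=(O^4/\pm1)_{hG}$, with maps
\[
\alpha\colon Z\to X_n\times X_{n'},\qquad\beta\colon Z\to X_{p+p'}\times X_{q+q'}
\]
induced by $(a,b,c,d)\mapsto(ab,cd)$ and $(a,b,c,d)\mapsto(ac,bd)$. Indeed, these two maps
identify $O^4/\pm1$ with the fibre product of two copies of $O^2$ over $O$. This piece contributes
$\beta_!\alpha^*(x\otimes y)$.

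Let $\kappa\colon X_p\times X_{p'}\times X_q\times X_{q'}\to Z$ be the double covering given by
$O^4\to O^4/\pm1$. Then $\beta_!\kappa_!=\odot\otimes\odot$ and
$\kappa^*\alpha^*(x\otimes y)=\tau(\Delta_{p,q}x\otimes\Delta_{p',q'}y)$. So we must show that
$\zeta=\alpha^*(x\otimes y)$ satisfies
\begin{equation}\label{eq:goal}
\beta_!\zeta=(\omega\otimes\odot)\kappa^*\zeta .
\end{equation}
If $\zeta=\kappa_!\xi$, then $\kappa^*\zeta=(1+\iota^{\otimes4})\xi$, and \eqref{eq:goal} follows
from \eqref{eq:half}. If $\zeta$ is pulled back from $BG$, both sides vanish: the left because
$\beta$ factors through the double covering $Z\to(O^2)_{hG}$, and the right by \eqref{eq:mixed}.

The image of $\kappa_!$ is an ideal, so the classes of these two kinds span a subring. By symmetry,
it remains to show that this subring contains $\alpha^*(x\otimes1)$. The transfer of $x|_{X_{p,q}}$
to $B_p\times B_q$ is $\Delta_{p,q}\tr x\in J\otimes J$. By Proposition \ref{prop:basis} it equals
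$(\tr\otimes\tr)\xi$ for some $\xi$. The Gysin sequence now shows that $x|_{X_{p,q}}-\chi_!\xi$ is
restricted from $B_p\times B_q$. Since $\kappa$ is the pullback of $\chi$ along $Z\to X_{p,q}$, the
claim follows.
\end{proof}

\subsection{The presentation theorem}

The quotient $\Q/e\Q$ is a bialgebra under $\cdot$ and $\Delta$. As in \cite{GJ}, the ground ring
$R$ is obtained by giving it the zero transfer product and adjoining a unit for $\odot$. Thus an
\emph{almost-Hopf ring over $R$} is a bigraded component almost-Hopf ring that receives a map
$u\mapsto u^0$ from $\Q/e\Q$. This map must preserve bidegrees, cup products, cup units and the
coalgebra structure, and satisfy $u^0\odot v^0=0$. We write $1^0$ for the image of $1_0$. By
\eqref{eq:mixed}, restriction makes $\tA$ an almost-Hopf ring over $R$.

We now fix the lifts in Proposition \ref{prop:basis}. Write a block $c$ as a block $u\in\Q$ times
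factors $\gamma_{k,l}$ with $k\ge2$. We read $c^0$ as $u^0$ times the corresponding factors
$\gamma_{k,l}^++\gamma_{k,l}^-$. For a block $b=\gamma_{k,l}\cdot c$ of level $k\ge2$, and for
$x=b_1\odot\dots\odot b_r\in\Gann$, put
\[
b^+=\gamma_{k,l}^+\cdot c^0,\qquad x^+=b_1^+\odot\dots\odot b_r^+ .
\]
Then $\tr x^+=x$ by Corollary \ref{cor:gens} and the projection formula. We call the expressions
$x^+$, $1^-\odot x^+$ and $u^0\odot x^+$, with $u\in\mathcal C$, the \emph{standard words}. They
form a basis of $\tA$.

A set of relations is \emph{complete} if, together with the axioms and the operations of $R$, it
suffices to rewrite products and coproducts of standard words in terms of standard words. Relation
(8) below involves $\rho_+$, so it is applied after $\Delta x$ and $\Delta y$ have been expanded in
standard words. Completeness implies the universal property of a presentation. Indeed, given
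elements satisfying the relations in another almost-Hopf ring over $R$, evaluating standard words
on them defines the unique morphism from $\tA$ that takes the generators to those elements.

\begin{theorem}\label{thm:main}
As an almost-Hopf ring over $R$, $\tA$ is generated by $1^\pm$ and the classes
$\gamma_{k,l}^+\in H^{l(2^k-1)}(B_{l2^k}^+)$ with $k\ge2$, $l\ge1$. Write
$\gamma_{k,l}^-=1^-\odot\gamma_{k,l}^+$ and $\gamma_{k,0}^\pm=1^\pm$. The following relations hold
and are complete.
\begin{enumerate}
\item $1^++1^-=1^0$.
\item $1^+$ is the unit for $\odot$.
\item $1^-\odot1^-=1^+$.
\item $\gamma_{k,l}^+\odot\gamma_{k,m}^+=\binom{l+m}{l}\gamma_{k,l+m}^+$.
\item $\gamma_{k,l}^+\cdot\gamma_{k',l'}^-=0$ for $l,l'\ge0$, unless $k=k'=2$.
\item For $m\ge1$,
\[
\gamma_{2,m}^+\cdot\gamma_{2,m}^-=m\bigl((\gamma_{2,m}^+)^2+(\gamma_{2,m}^-)^2\bigr)
+(\gamma_{2,m-1}^+)^2\odot(\gamma_{1,2}^3)^0 .
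\]
\item Let $x=b_1\odot\dots\odot b_r\in\Q$ be a Hopf monomial of component $l2^k>0$. Let
$\mu=(n_1,\dots,n_r)$ list the components of its blocks, and let $l_i=\lfloor n_i/2^k\rfloor$.
Then $\gamma_{k,l}^+\cdot x^0$ equals $\bigodot_i(\gamma_{k,l_i}^+\cdot b_i^0)$ if $(k,\mu)$ is
regular,
\[
\bigl((\gamma_{1,1}^2b_1\wid2)\odot(\gamma_{1,1}b_2\wid2)\bigr)^0\odot
\bigodot_{i=1}^r\bigl(\gamma_{2,l_i}^+\cdot b_i\wid{4l_i}^0\bigr)
\]
if $(k,\mu)$ is exceptional, and zero otherwise.
\item $\Delta(x\odot y)=(\odot\otimes\odot)(\rho_+\otimes\id)\tau(\Delta x\otimes\Delta y)$ for all
$x,y$.
\item $\Delta\gamma_{k,l}^+=\sum_{i+j=l}(\gamma_{k,i}^+\otimes\gamma_{k,j}^+
+\gamma_{k,i}^-\otimes\gamma_{k,j}^-)$ for $l\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed classes generate because the standard words span. Relations (1)--(3) are immediate from
the definition of $\tA$. Relations (4) and (9) are in Corollary \ref{cor:gens}, and (8) is
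Proposition \ref{prop:bialg}. Relations (5) and (6) are Proposition \ref{prop:cup}, with
$\theta_m^0$ rewritten by \eqref{eq:mixed}. For (7), the class $x^0$ is the transfer from $B_\mu^+$
of the restriction of $\bigotimes_ib_i$. So
\[
\gamma_{k,l}^+\cdot x^0=\tr_{B_\mu^+}^{B_{l2^k}^+}
\bigl(\gamma_{k,l}^+|_{B_\mu^+}\cdot(b_1\otimes\dots\otimes b_r)|_{B_\mu^+}\bigr).
\]
Proposition \ref{prop:young} gives the regular and zero cases at once. In the exceptional case it
gives the restriction of
\[
\bigl(b_1\cdot(\gamma_{1,1}^2\odot\gamma_{2,l_1})\bigr)\odot
\bigl(b_2\cdot(\gamma_{1,1}\odot\gamma_{2,l_2})\bigr)\odot\bigodot_{i\ge3}(b_i\cdot\gamma_{2,l_i}),
\]
which is the stated class by distributivity and \eqref{eq:mixed}.

To prove completeness, from now on we use only the axioms, the operations of $R$, and (1)--(9). Let
$\N=\bigoplus_n\N_n$ be the span of the standard words, and write $\iota z=1^-\odot z$. By a
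\emph{generator} we mean a class $u^0$ with $u\in\Q$, or a class $\gamma_{k,l}^\pm$ with $l\ge0$.

\emph{Step 0: the involution.}
By (1) and (5), $1^+$ and $1^-$ are orthogonal idempotents. By (1) and (2), $\iota u^0=u^0$.
Relations (1) and (9) give $\Delta1^-=1^+\otimes1^-+1^-\otimes1^+$. Then (8) gives
$\Delta\gamma_{k,l}^-=(\id\otimes\iota)\Delta\gamma_{k,l}^+$. So the coproduct of a generator $g$ of
component $n$ is a sum of tensor products of generators, and
$\Delta_{0,n}g=1^+\otimes g+1^-\otimes\iota g$. Distributivity applied to
$\iota g\cdot(1^-\odot z)$ yields $\iota g\cdot\iota z=\iota(g\cdot z)$. Hence each cup product
relation remains valid with all signs reversed.

\emph{Step 1: $\N$ is closed under $\odot$.}
The prefixes $1^\pm$ and $u^0$ multiply by (2), (3), $\iota u^0=u^0$ and $u^0\odot v^0=0$. It
remains to merge two blocks of the same type. Let $b=\gamma_{k,l+m}\cdot c$ have level $k\ge2$. By
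Step 0, $\Delta_{p,q}c^0=c\wid p^0\otimes c\wid q^0$. So multiplying (4) by $c^0$ gives
$b\wid{l2^k}^+\odot b\wid{m2^k}^+=\binom{l+m}{l}b^+$.

\emph{Step 2: $\N_n$ is closed under cup product with generators.}
We use induction on $n$, the case $n=0$ being in Step 0. Let $I_n\subseteq\N_n$ be spanned by the
products $z'\odot z''$ of elements of $\N$ of positive components adding up to $n$. By
distributivity and induction, $I_n$ is closed under cup product with generators. Every standard
word of component $n$ lies in $I_n$ or is a cup polynomial in the generators. So it suffices to
show that $\N_n$ contains every monomial
\[
z=u^0\cdot\gamma_{k_1,l_1}^\pm\cdots\gamma_{k_a,l_a}^\pm
\]
of component $n$, where $u\in\Q$ is a Hopf monomial. We use a second induction on $a$, the case
$a=0$ being clear. Call $z$ \emph{negligible} if it is a sum of elements of $I_n$ and monomials with
smaller $a$.

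Suppose that $u$ has at least two blocks. By (7) and the induction on $n$, the product
$\gamma_{k_1,l_1}^\pm\cdot u^0$ lies in $I_n$, except that it comes from $R$ in the exceptional case
with $n=4$. So $z$ is negligible. We may therefore assume that $u$ is a block. Let $b$ be the block
$u\prod_i\gamma_{k_i,l_i}$.

Suppose that $b$ has level at least $3$. By (5), $z=0$ unless all signs agree. If they agree, keep
one factor of top level. By (5) again, each other factor $\gamma_{k_i,l_i}^\pm$ may be replaced by
$\gamma_{k_i,l_i}^++\gamma_{k_i,l_i}^-$. Hence $z$ is $b^+$ or $\iota b^+$.

Suppose that $b$ has level $2$. Write $\gamma^\pm=\gamma_{2,m}^\pm$ and
$\gamma^0=\gamma^++\gamma^-$, where $n=4m$. The last term of (6) lies in $I_n$ if $m>1$ and comes
from $R$ if $m=1$. So, up to negligible terms, we may replace
\[
\gamma^+\gamma^-\ \text{ by }\ m(\gamma^0)^2,\qquad
(\gamma^\pm)^2\ \text{ by }\ \gamma^\pm\gamma^0+m(\gamma^0)^2 .
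\]
Repeating this turns $z$ into a combination of the two classes $u^0(\gamma^0)^{a-1}\gamma^\pm$,
which are $b^+$ and $\iota b^+$.

\emph{Step 3: coproducts and general cup products.}
The coproduct of a cup polynomial in the generators lies in $\N\otimes\N$ by Steps 0 and 2. Every
standard word is a transfer product $z_1\odot\dots\odot z_r$ of such polynomials. So (8) and Step 1
expand its coproduct in standard words, by induction on $r$. Finally, for a standard word $z$,
distributivity writes $z\cdot(z_1\odot\dots\odot z_r)$ as a sum of transfer products of terms
$z'\cdot z_i$ with $z'\in\N$. This lies in $\N$ by Steps 1 and 2.
\end{proof}

Steps 0--2 use (8) only with $x=1^-$, where the choice of lifts plays no role. So the theorem
remains true if $\rho_+$ is defined using any other lifts in Proposition \ref{prop:basis}.

\begin{remark}\label{rem:counter}
In \cite[Theorem 6.8]{GJ}, the exceptional case of (7) has right-hand side zero. No class
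$\gamma_{2,1}^+\in H^3(B_4^+)$ satisfies both that relation and (6). To see this, take
$x=(\gamma_{1,1}w^{[2]})\odot\gamma_{1,1}$. If $\gamma_{2,1}^+\cdot x^0=0$, then also
$\gamma_{2,1}^-\cdot x^0=0$. Multiplying (6) for $m=1$ by $x^0$ then gives $(\gamma_{1,2}^3x)^0=0$.
Let $y_0,y_1$ and $y_0',y_1'$ be the variables of the two factors of $A_{(2,2)}$. The restriction of
$\gamma_{1,2}^3x$ to this group is
\[
(y_1y_1')^4\bigl(y_0(y_0+y_1)+y_0'(y_0'+y_1')\bigr).
\]
Restriction to $A_{(2,2)}^+$ sets $y_1=y_1'$ and leaves $y_1^8(y_0+y_0')(y_0+y_0'+y_1)\ne0$, a
contradiction.
\end{remark}

\end{document}
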